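\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,total={160mm,245mm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ic}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SRBP}{\mathrm{SRBP}}

\title{A Sharp Existence Criterion for the\\ $1d$ Self-repelling Brownian Polymer}
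\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional self-repelling Brownian polymer whose interaction is an arbitrary positive definite distribution, with spectral measure $\mu$, in an environment that is absolutely continuous with respect to the Gaussian equilibrium. We prove that the mollified polymers converge if and only if $\int(1+p^2)^{-1}\mu(\dd p)<\infty$. In that case the quenched laws converge in probability, the limit does not depend on the mollifier, and in equilibrium it is the unique stationary energy solution of the polymer equation. Otherwise the time that the polymer spends in any bounded set tends to zero.

For $\mu(\dd p)=|p|^\gamma\dd p$, convergence was known for $-1<\gamma\leqslant0$ by work of Giles and Gr\"afner. The exact range is $-1<\gamma<1$.
\end{abstract}

\noindent{\it Key words and phrases.} Self-repelling motion, singular SDEs, energy solutions, Dalang's condition, commutator estimates, Wiener chaos.

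\section{Introduction and main results}

The self-repelling Brownian polymer (SRBP) is a diffusion whose drift pushes it away from the places it has already visited. In dimension one, with interaction $V$, coupling constant $\beta>0$ and initial environment $\omega$, it is described by
\begin{equation}\label{eq:sde}
\dd X_t=\dd B_t-\beta\omega(X_t)\dd t-\beta^2\Big(\int_0^tV'(X_t-X_s)\dd s\Big)\dd t,\qquad X_0=0 .
\end{equation}
When $V$ and $\omega$ are distributions, neither drift term has a classical meaning. Our purpose is to determine exactly for which $V$ the equation can be solved by mollification.

The model goes back to \cite{APP,NRW,DR}. For smooth positive definite $V$, Tarr\`es, T\'oth and Valk\'o \cite{TTV} found a Gaussian equilibrium for the environment seen from the particle, and used it to bound the diffusivity. This equilibrium is also the basis of the limit theorems \cite{HTV,CG} in higher dimensions, and it has a counterpart for smooth periodic interactions \cite{BCG}. The work closest to ours is that of Giles and Gr\"afner \cite{GG}, who constructed the polymer for a class of singular interactions containing the Dirac mass.

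\subsection{The model and the convergence criterion}

Let $V\in\cS'(\R)$ be real and positive definite. By the Bochner--Schwartz theorem,
\[
V(x)=\int e^{\iota px}\mu(\dd p)
\]
for a symmetric, non-negative, tempered measure $\mu=\hat V/2\pi$. Let $\pi$ be the law on $\cS'(\R)$ of the centred Gaussian field with covariance $V(x-y)$.

A \emph{mollifier} is a real, even $\rho\in\cS(\R)$ with $\int\rho=1$. Put $\rho_\eps=\eps^{-1}\rho(\cdot/\eps)$, $\omega^\eps=\rho_\eps*\omega$ and $V^\eps=\rho_\eps*\rho_\eps*V$. For $\pi$-almost every $\omega$, equation \eqref{eq:sde} with $(V^\eps,\omega^\eps)$ in place of $(V,\omega)$ has a unique solution $X^\eps$. Its law on $C(\R_{\geqslant0},\R)$ is denoted by $Q^\eps_\omega$. For a probability measure $\pi_0\ll\pi$ the annealed law is, in the notation of \cite{GG},
\[
\SRBP(V^\eps,\beta,\pi_0^\eps)=\int Q^\eps_\omega\,\pi_0(\dd\omega).
\]
Theorem 1.3 of \cite{GG} states that these laws converge as $\eps\to0$, provided that $\dd\pi_0/\dd\pi\in L^2(\pi)$, that $\hat\rho\geqslant0$, and that $\hat V$ is a function with
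\begin{equation}\label{eq:GG}
\sup_{z\in\mathbb Z}\int_z^{z+1}\hat V(p)\dd p<\infty .
\end{equation}
Condition \eqref{eq:GG} is the limit of their method \cite[Remark 3.3]{GG}. We show that the true threshold is
\begin{equation}\label{eq:D}
\int_\R\frac{\mu(\dd p)}{1+p^2}<\infty ,\tag{D}
\end{equation}
which is known in the theory of SPDEs as Dalang's condition \cite{Dal}.

\begin{theorem}\label{thm:main}
Let $V\in\cS'(\R)$ be real and positive definite, let $\beta>0$, let $\rho$ be a mollifier, and let $\pi_0\ll\pi$ be any probability measure.
\begin{enumerate}
\item[(i)] Suppose that \eqref{eq:D} holds. There is a probability kernel $Q_\omega$, independent of $\rho$, such that $Q^\eps_\omega\to Q_\omega$ weakly, in $\pi$-probability, as $\eps\to0$. In particular, $\SRBP(V^\eps,\beta,\pi_0^\eps)$ converges to $\int Q_\omega\,\pi_0(\dd\omega)$.
\item[(ii)] Suppose that \eqref{eq:D} fails, and let $X^\eps\sim\SRBP(V^\eps,\beta,\pi_0^\eps)$. Then for all $M,T>0$,
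\[
\int_0^T\ic\{|X^\eps_t|\leqslant M\}\dd t\longrightarrow0\qquad\text{in probability as }\eps\to0 .
\]
In particular, the laws are not tight along any sequence $\eps_n\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\hat V(p)=|p|^\gamma$ with $\gamma>-1$, condition \eqref{eq:GG} means $\gamma\leqslant0$, while \eqref{eq:D} means $\gamma<1$. In the latter range $\omega$ is the derivative of a fractional Brownian motion with Hurst index $(1-\gamma)/2$. Thus every Hurst index in $(0,1)$ is allowed, and there is no limit at the log-correlated endpoint $\gamma=1$. Singular spectra are covered as well. For $V(x)=\sum_{n\geqslant1}c_n\cos(nx)$ with $c_n\geqslant0$, the criterion reads $\sum c_n/n^2<\infty$.

As in \cite{GG}, the law of the environment must be absolutely continuous with respect to $\pi$. We make no claim about $\omega\equiv0$, or about higher dimensions.
\end{remark}

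When \eqref{eq:D} fails, one may weaken the coupling as the mollification is removed. The proof shows exactly how much weakening is needed.

\begin{theorem}\label{thm:coupling}
Let $V$ and $\rho$ be as in Theorem \ref{thm:main}, and let $\beta_n,\eps_n>0$. The sequence of stationary laws $\SRBP(V^{\eps_n},\beta_n,\pi^{\eps_n})$ is tight if and only if
\[
\sup_n\ \beta_n^2\int\frac{\hat\rho(\eps_np)^2}{1+p^2}\,\mu(\dd p)<\infty .
\]
\end{theorem}

\subsection{The environment process and the limiting law}

For any continuous path $X$, the environment seen from the particle,
\[
\eta_t=\omega(\cdot+X_t)+\beta\int_0^tV'(\cdot+X_t-X_s)\dd s,
\]
is a well-defined distribution. In terms of it, \eqref{eq:sde} can be read as
\begin{equation}\label{eq:weak}
X_t=B_t-\beta\lim_{\delta\to0}\int_0^t\eta_s(\rho_\delta)\dd s .
\end{equation}
We call a solution of \eqref{eq:weak} a \emph{stationary energy solution} if $\eta_t\sim\pi$ for all $t$, the drift has zero quadratic variation, and $B$ is a Brownian motion in both directions of time; see Definition \ref{def:energy}. This is an adaptation of the forward--backward formulation \cite{GJ} of the energy solutions of \cite{GoJ}.

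\begin{theorem}\label{thm:energy}
Under \eqref{eq:D}, equation \eqref{eq:sde} has a stationary energy solution, which is unique in law. For this solution, $(\omega,X)$ has law $\pi(\dd\omega)Q_\omega(\dd X)$, and $\eta$ is a stationary Markov process.
\end{theorem}

The characterisation in \cite[Theorem 1.6]{GG} is phrased through a martingale problem for $\eta$, and it assumes power bounds on $\hat V$ near the origin. We need no such bounds, because we follow $X$ and $\eta$ together through the observables $e^{\iota kX_t}F(\eta_t)$.

On these observables the generator is $\cL=\frac12\nabla^2-b^*\nabla-\nabla b$. Here $\nabla$ generates translations, and $b$ is the annihilation operator associated with the value of the field at the origin. The analysis in \cite{GG} rests on a graded sector condition \cite{SVY}, that is, a bound on $\cL$ from $\cH^1$ to $\cH^{-1}$ on each Wiener chaos. The constant in their bound is infinite once \eqref{eq:GG} fails. We prove instead that $bu$ is square integrable in each chaos whenever $u\in\cH^1$ \emph{solves} the adjoint resolvent equation. To do so we test the equation against $au$, where $a$ is an annihilation operator one derivative smoother than $b$. This choice was suggested by the Gross transformation in Nelson's model \cite{Nel}, and it is justified by a commutator estimate in the spirit of DiPerna and Lions \cite{DL}. It follows that $1-\cL$ has dense range. The passage from such a statement to uniqueness follows the general scheme of \cite{GuP,GrP,GPP}.

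For divergence we construct approximate solutions of the resolvent equation. If $\mu$ is spread over many scales, we average test functions from the first chaos, which is also where the lower bounds of \cite{TTV} come from. If one scale dominates, we need polynomials of arbitrarily high degree. They express the fact that, without noise, the one-dimensional polymer never changes direction.

\paragraph{Structure of the paper.} Section \ref{sec:background} collects notation and facts about the mollified polymer. Section \ref{sec:generator} contains the notion of solution and the analysis of $\cL$. Theorem \ref{thm:main}(i) and the existence part of Theorem \ref{thm:energy} are proved in Section \ref{sec:existence}, and uniqueness in Section \ref{sec:uniqueness}. Theorems \ref{thm:main}(ii) and \ref{thm:coupling} are proved in Section \ref{sec:escape}.

\section{Background}\label{sec:background}

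Replacing $(V,\omega)$ by $(\beta^2V,\beta\omega)$, we take $\beta=1$ from now on. We write $r_\eps(p)=\hat\rho(\eps p)$. These functions are real, even and uniformly bounded, and they tend to $1$ pointwise. Condition \eqref{eq:D} is not assumed in this section.

\subsection{Notation and Wiener chaos}

\paragraph{Kernels.} Let $L^2=L^2(\pi;\mathbb C)$, with norm $\|\cdot\|$. For $\phi\in\cS(\R)$ put $\tilde\phi(p)=\int e^{\iota px}\phi(x)\dd x$. We identify the $n$th Wiener chaos with the symmetric functions in $L^2(\mu^{\otimes n})$, in such a way that
\[
\|F\|^2=n!\int|F|^2\dd\mu^{\otimes n}
\]
and the Wick power ${:}\omega(\phi)^n{:}$ has kernel $\tilde\phi^{\otimes n}$; see \cite{Jan}. The component of $F\in L^2$ in the $n$th chaos is written $F_n$. A real, even unit vector $z\in L^2(\mu)$ is the kernel of a standard normal variable $Z$, and $z^{\otimes n}$ is the kernel of $H_n(Z)$. Here $H_n$ is the monic Hermite polynomial, so that
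\[
xH_n=H_{n+1}+nH_{n-1},\qquad H_{n+1}'=(n+1)H_n .
\]

\paragraph{Sobolev spaces and test functions.} The letter $P$ denotes the sum $p_1+\dots+p_n$ of the arguments of a kernel. Let $\cH^s$ be the Hilbert space with norm $\|F\|_s=\|(1+P^2)^{s/2}F\|$. Let $\cC$ be the set of polynomials in the variables $\omega(\phi)$, $\phi\in\cS(\R)$. Let $\cD$ be the set of $F\in L^2$ with finitely many non-zero kernels, all of compact support. Every element of $\cD$ is an $L^2$-limit of elements of $\cC$ of bounded degree whose kernels are supported in fixed compact sets. In particular, $\cC$ is dense in every $\cH^s$.

\paragraph{The gradient.} Multiplication of kernels by $\iota P$ gives the generator $\nabla_0$ of spatial translations. For $k\in\R$ we set
\[
\nabla=\nabla_0+\iota k .
\]
This operator is skew-adjoint. The parameter $k$ is fixed in most arguments and is usually omitted from the notation.

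\paragraph{Annihilation and creation.} For $F$ in the $n$th chaos and $h:\R\to\mathbb C$, let
\begin{align*}
a(h)F(p_1,\dots,p_{n-1})&=n\int h(q)F(q,p_1,\dots,p_{n-1})\mu(\dd q),\\
a(h)^*F(p_1,\dots,p_{n+1})&=\frac1{n+1}\sum_{j=1}^{n+1}\overline{h(p_j)}\,F\big((p_l)_{l\neq j}\big).
\end{align*}
With $[h]^2=\int|h(q)|^2(1+q^2)^{-1}\mu(\dd q)$, we have
\begin{gather}
\|a(h)F\|\leqslant\sqrt n\,\|h\|_{L^2(\mu)}\|F\|,\label{eq:a0}\\
\|a(h)F\|_{-1}\leqslant\sqrt{2n}\,[h]\,\|F\|_1,\qquad\|a(h)^*F\|_{-1}\leqslant\sqrt{2n+2}\,[h]\,\|F\|_1 .\label{eq:a1}
\end{gather}
The first bound is Cauchy--Schwarz in $q$. The second is Cauchy--Schwarz with the weight $1+(q+P)^2$, combined with $1+q^2\leqslant2(1+P^2)(1+(q+P)^2)$. The third is dual to the second.

We write $b_\eps=a(r_\eps)$ and $b=a(1)$. Both map $\cC$ into $\cC$. Checking on Wick powers, one sees that multiplication by $\omega(\rho_\eps)$ is $b_\eps+b_\eps^*$. In the same way, the derivative $D_WF$ of $F\in\cC$ in the direction $W'\in\cS'(\R)$ satisfies
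\begin{equation}\label{eq:DW}
D_{\rho_\eps*V}=a(\iota qr_\eps)=b_\eps\nabla-\nabla b_\eps,\qquad D_V=a(\iota q)=b\nabla-\nabla b .
\end{equation}

\subsection{The mollified polymer}

In order to work on a single space $L^2$ for all $\eps$, we use the environment process
\begin{equation}\label{eq:eta}
\eta_t=\omega(\cdot+X_t)+\int_0^tW'(\cdot+X_t-X_s)\dd s
\end{equation}
with $W=\rho_\eps*V$. The mollified equation then becomes
\begin{equation}\label{eq:moll}
X_t=B_t-\int_0^t\eta_s(\rho_\eps)\dd s .
\end{equation}
The derivatives of $V^\eps$ are bounded, and $\pi$-almost surely $\omega^\eps$ is smooth with at most linear growth. Hence \eqref{eq:moll} has a unique global solution $(X^\eps,\eta^\eps)$ for every continuous path $B$ starting at $0$.

The next lemma is a version of the stationarity and reversibility found in \cite{TTV}. Since our $\mu$ is more general, a proof is given in Appendix \ref{app}.

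\begin{lemma}\label{lem:inv}
Let $\omega\sim\pi$ be independent of the Brownian motion $B$, and let $T\geqslant0$. Then $\eta^\eps_T$ has law $\pi$ and is independent of $B$. The path $X^\eps_{T-\cdot}-X^\eps_T$ solves \eqref{eq:moll} on $[0,T]$ with initial environment $-\eta^\eps_T$ and driving path $B_{T-\cdot}-B_T$.
\end{lemma}

For a function $f$ of the environment we write
\[
\Phi_t(f)=e^{\iota kX_t}f(\eta_t),\qquad I_t(f)=\int_0^t\Phi_s(f)\dd s .
\]
Let $X$ be any continuous path, let $W$ be $V$ or $\rho_\eps*V$, and let $F\in\cC$. By \eqref{eq:eta}, $\Phi_t(F)=g(t,X_t)$ for a function $g$ that is $C^1$ in $t$ and smooth in $x$, with
\begin{equation}\label{eq:g}
\partial_x^jg(t,X_t)=\Phi_t(\nabla^jF),\qquad\partial_tg(t,X_t)=\Phi_t(D_WF).
\end{equation}
For the mollified polymer, It\^o's formula and \eqref{eq:DW} therefore give
\begin{equation}\label{eq:ito}
\Phi_t(F)=\Phi_0(F)+I_t(\cL^\eps F)+\int_0^t\Phi_s(\nabla F)\dd B_s,\qquad\cL^\eps=\tfrac12\nabla^2-b_\eps^*\nabla-\nabla b_\eps .
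\end{equation}

Define $U^{\eps,k}_tf(\omega)=\E[\Phi_t(f)\mid\omega]$. By uniqueness for \eqref{eq:moll} and Lemma \ref{lem:inv}, this is a contraction semigroup on $L^2$. By \eqref{eq:ito} it is strongly continuous, and its generator extends $\cL^\eps|_\cC$. Its resolvent at $1$ is denoted by
\[
R^\eps=\int_0^\infty e^{-t}U^{\eps,k}_t\dd t .
\]

\section{The notion of solution and the limiting generator}\label{sec:generator}

We first define solutions and derive the probabilistic estimates, still without assuming \eqref{eq:D}. We then study $\cL$ under \eqref{eq:D}. The main result of the section is Theorem \ref{thm:dense}.

\subsection{Energy solutions and the It\^o trick}

Let $W$ be $V$ or $\rho_\eps*V$. Given a random distribution $\omega$ and a continuous process $X$ with $X_0=0$, define $\eta$ by \eqref{eq:eta}, and consider the completed filtrations
\[
\cF_t=\sigma(\omega,\,X_s:s\leqslant t),\qquad\cG^T_t=\sigma(\eta_T,\,X_{T-s}-X_T:s\leqslant t).
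\]
Note that $\eta_s=\eta_T(\cdot+X_s-X_T)-\int_s^TW'(\cdot+X_s-X_u)\dd u$ is $\cG^T_{T-s}$-measurable. Riemann sums and quadratic variations on $[0,t]$ are always taken along its dyadic partitions $(t_i)$, with limits in probability. We write $\Delta_iY=Y_{t_{i+1}}-Y_{t_i}$.

\begin{definition}\label{def:energy}
The triple $(\omega,X,B)$ is \emph{admissible} if
\begin{enumerate}
\item $\eta_t\sim\pi$ for every $t\geqslant0$;
\item the process $A=B-X$ has zero quadratic variation;
\item $B$ is an $(\cF_t)$-Brownian motion, and $(B_{T-t}-B_T)_{t\leqslant T}$ is a $(\cG^T_t)$-Brownian motion for every $T>0$.
\end{enumerate}
It is a \emph{stationary energy solution} of \eqref{eq:sde} if it is admissible with $W=V$ and, for some mollifier and every $t$, equation \eqref{eq:weak} holds with the limit taken in probability.
\end{definition}

By Lemma \ref{lem:inv}, the mollified polymer with $\omega\sim\pi$ is admissible.

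For an admissible triple and $G\in\cC$, let $\int_0^t\Phi_s(G)\dd^+B_s$ be the limit of the right-endpoint Riemann sums. For $t\leqslant T$, this is $e^{\iota kX_T}$ times an It\^o integral over $[T-t,T]$ in the filtration $\cG^T$. It thus extends to $G\in L^2$ by It\^o's isometry. The identity in the next lemma is the analogue of the covariation formula of \cite{FPS}.

\begin{lemma}[It\^o trick]\label{lem:trick}
Let $(\omega,X,B)$ be admissible. For $G\in\cC$,
\begin{equation}\label{eq:fb}
I_t(\nabla G)=\int_0^t\Phi_s(G)\dd^+B_s-\int_0^t\Phi_s(G)\dd B_s .
\end{equation}
There is a universal constant $C$ such that for $T>0$, $m\in\{2,4\}$, $G\in\cC$ and $f\in L^2$,
\begin{align}
\Big\|\sup_{t\leqslant T}\big|I_t\big((T^{-1/2}-\nabla)G\big)\big|\Big\|_{L^m(\bbP)}&\leqslant C\sqrt T\,\|G\|_{L^m(\pi)},\label{eq:trick1}\\
\E\Big[\sup_{t\leqslant T}|I_t(f)|^2\Big]&\leqslant C(1+k^2)\,T(1+T)\,\|f\|_{-1}^2 .\label{eq:trick2}
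\end{align}
In particular, $I_t$ extends continuously to $\cH^{-1}$.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:fb} is the limit of $\sum_i\Delta_i\Phi(G)\,\Delta_iB$. By \eqref{eq:g},
\[
\Delta_i\Phi(G)=\Phi_{t_i}(\nabla G)\Delta_iX+O(|\Delta_iX|^2+t_{i+1}-t_i),
\]
with a random constant. Since $X-B$ has zero quadratic variation, the limit is $I_t(\nabla G)$.

The bound \eqref{eq:trick1} follows by applying the Burkholder--Davis--Gundy inequality to both integrals in \eqref{eq:fb}, and Minkowski's inequality to $T^{-1/2}I_t(G)$, using $\eta_s\sim\pi$. For $m=2$ it extends to $G\in\cH^1$ by density. Taking $G=(T^{-1/2}-\nabla)^{-1}f$ gives \eqref{eq:trick2}, because
\[
\frac1{T^{-1}+(P+k)^2}\leqslant\frac{2(1+T)(1+k^2)}{1+P^2}.\qedhere
\]
\end{proof}

Both halves of Theorem \ref{thm:main} use the following consequence.

\begin{proposition}\label{prp:res}
There is a constant $C_k$, depending only on $k$, such that
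\[
\|R^\eps f-F\|\leqslant C_k\|f-(1-\cL^\eps)F\|_{-1}
\]
for all $f\in L^2$ and all $F\in\cH^2$ with finitely many non-zero kernels.
\end{proposition}

\begin{proof}
Integration by parts gives $R^\eps f=\E[\int_0^\infty e^{-t}I_t(f)\dd t\mid\omega]$. Hence $\|R^\eps f\|\leqslant C_k\|f\|_{-1}$ by \eqref{eq:trick2}, and it remains to check that $R^\eps(1-\cL^\eps)F=F$. This holds for $F\in\cC$. It extends by density, because \eqref{eq:a0} and \eqref{eq:DW} show that $\cL^\eps$ is bounded from $\cH^2$ to $L^2$ on each chaos.
\end{proof}

\subsection{A commutator estimate}

From here to the end of Section \ref{sec:uniqueness} we assume \eqref{eq:D}, which says that $[1]<\infty$. By \eqref{eq:a1},
\[
\cL=\tfrac12\nabla^2-b^*\nabla-\nabla b
\]
maps $\cC$ into $\cH^{-1}$. By dominated convergence, $[r_\eps-1]\to0$, and $b_\eps F\to bF$ in $L^2$ for $F\in\cC$. Therefore
\begin{equation}\label{eq:Lconv}
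(b_\eps+b_\eps^*)F\to(b+b^*)F\quad\text{and}\quad\cL^\eps F\to\cL F\qquad\text{in }\cH^{-1},\text{ for }F\in\cC .
\end{equation}

For $K\geqslant1$, let $\chi_K$ be the even function that equals $1$ on $[0,K]$, vanishes on $[2K,\infty)$, and is affine on $[K,2K]$. Let $\Pi_K$ act on the $n$th chaos by
\[
\Pi_KF(p_1,\dots,p_n)=\chi_K(P)\prod_{i=1}^n\chi_K(p_i)\;F(p_1,\dots,p_n).
\]
This is a self-adjoint contraction that commutes with $\nabla$. The next lemma depends on the same cut-off being applied to $P$ and to the individual frequencies.

\begin{lemma}\label{lem:comm}
Let $u\in\cH^1$ belong to the $n$th chaos. Then $[b,\Pi_K]u=b\Pi_Ku-\Pi_Kbu$ satisfies
\[
\|[b,\Pi_K]u\|\leqslant8\sqrt n\,[1]\,\|u\|_1,\qquad\lim_{K\to\infty}\|[b,\Pi_K]u\|=0 .
\]
\end{lemma}

\begin{proof}
With $P=q+p_1+\dots+p_{n-1}$ and $c_K(q,P)=\chi_K(P)\chi_K(q)-\chi_K(P-q)$, the kernel of $[b,\Pi_K]u$ is
\[
n\prod_{i=1}^{n-1}\chi_K(p_i)\int c_K(q,P)\,u(q,p_1,\dots,p_{n-1})\mu(\dd q).
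\]
Clearly $|c_K|\leqslant1$. Since $\chi_K$ is even and $K^{-1}$-Lipschitz,
\[
|c_K(q,P)|\leqslant|\chi_K(P)-1|+|\chi_K(q)-\chi_K(q-P)|\leqslant2|P|/K .
\]
Thus $c_K\to0$ pointwise, and $|qc_K|\leqslant8|P|$ when $|q|\leqslant4K$. When $|q|>4K$, $c_K$ vanishes unless $|P-q|\leqslant2K$, and in that case $|q|\leqslant2|P|$. Hence $(1+q^2)c_K^2\leqslant64(1+P^2)$ everywhere. By Cauchy--Schwarz in $q$,
\[
\|[b,\Pi_K]u\|^2\leqslant n\,[1]^2\;n!\int(1+q^2)\,c_K^2\,|u|^2\dd\mu^{\otimes n}.
\]
This gives the bound, and the limit follows by dominated convergence.
\end{proof}

\subsection{Density of the range}

\begin{theorem}\label{thm:dense}
Assume \eqref{eq:D}. For every $k\in\R$, the space $(1-\cL)\cC$ is dense in $\cH^{-1}$.
\end{theorem}

\begin{proof}
Let $u\in\cH^1$ annihilate $(1-\cL)\cC$. We must show that $u=0$. The hypothesis reads
\begin{equation}\label{eq:W}
\langle u,G\rangle+\tfrac12\langle\nabla u,\nabla G\rangle+\langle bu,\nabla G\rangle-\langle\nabla u,bG\rangle=0
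\end{equation}
for $G\in\cC$, where each $bu_n$ lies in $\cH^{-1}$ by \eqref{eq:a1}. On kernels of fixed degree supported in a fixed compact set, $\|G\|_2+\|bG\|$ is bounded by a multiple of $\|G\|$. So \eqref{eq:W} also holds for $G\in\cD$. Below, $C$ depends only on $k$ and $[1]$.

\smallskip
\emph{Step 1: $bu_n$ is square integrable.} For $n\geqslant1$ put
\[
\theta_n=\sqrt n\,\big(\|u_{n-2}\|_1+\|u_{n-1}\|_1+\|u_n\|_1\big),\qquad u_{-1}=0 .
\]
We claim that
\begin{equation}\label{eq:reg}
\|bu_n\|\leqslant C\theta_n .
\end{equation}
Let $a=a(h)$ with $h(q)=(1-\iota q)^{-1}$. By \eqref{eq:a0}, $a$ has norm at most $\sqrt n\,[1]$ on the $n$th chaos. On $\cD$ we have $ab=ba$. Since $-\iota qh=1-h$, we also have
\begin{equation}\label{eq:key}
\nabla a=b+a\nabla-a .
\end{equation}

Write $\Pi=\Pi_K$, $v=\Pi u_n\in\cD$ and $y=\|bv\|<\infty$. We test \eqref{eq:W} against $G=\Pi av\in\cD$, which lies in chaos $n-1$. By \eqref{eq:key} and Lemma \ref{lem:comm},
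\[
\nabla av=bv+e_1,\qquad\Pi bu_n=bv+e_2,\qquad\|av\|+\|e_1\|+\|e_2\|\leqslant C\theta_n .
\]
It follows that $\|G\|_1\leqslant\|av\|_1\leqslant C(y+\theta_n)$. Moreover $bG=\Pi a(bv)+[b,\Pi]av$, so a second use of Lemma \ref{lem:comm} gives $\|bG\|\leqslant C\sqrt n\,(y+\theta_n)$.

The first, second and fourth terms of \eqref{eq:W} are therefore bounded by
\[
C\|u_{n-1}\|_1\|G\|_1+C\|u_{n-2}\|_1\|bG\|\leqslant C\theta_n(y+\theta_n).
\]
The third term equals
\[
\langle\Pi bu_n,\nabla av\rangle=\langle bv+e_2,\,bv+e_1\rangle,
\]
which differs from $y^2$ by at most $C\theta_n(y+\theta_n)$. Hence $y^2\leqslant C\theta_n(y+\theta_n)$, and so $y\leqslant C\theta_n$. Thus $\|\Pi_Kbu_n\|\leqslant C\theta_n$ uniformly in $K$, and \eqref{eq:reg} follows from Fatou's lemma.

\smallskip
\emph{Step 2: the energy identity.} We can now truncate in the degree, as is usual under a graded sector condition \cite{SVY,HTV2}. Put $u_{\leqslant n}=\sum_{m\leqslant n}u_m$ and test \eqref{eq:W} against $G=\Pi_Ku_{\leqslant n}$. As $K\to\infty$, we have $G\to u_{\leqslant n}$ in $\cH^1$. By Step 1 and Lemma \ref{lem:comm}, also $bG\to bu_{\leqslant n}$ in $L^2$. Therefore
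\[
\|u_{\leqslant n}\|^2+\tfrac12\|\nabla u_{\leqslant n}\|^2+\sum_{m=0}^n\langle bu_{m+1},\nabla u_m\rangle-\sum_{m=1}^n\langle\nabla u_{m-1},bu_m\rangle=0 .
\]
On taking real parts, the two sums cancel except for the last term of the first one. By \eqref{eq:reg},
\[
\|u_{\leqslant n}\|^2\leqslant\|bu_{n+1}\|\,\|\nabla u_n\|\leqslant C\sqrt{n+1}\sum_{|m-n|\leqslant1}\|u_m\|_1^2 .
\]
Since $\sum_m\|u_m\|_1^2<\infty$ and $\sum_n(n+1)^{-1/2}=\infty$, the right side tends to zero along a subsequence. Hence $u=0$.
\end{proof}

\section{Convergence and existence of energy solutions}\label{sec:existence}

We prove convergence first for the semigroups and then for the path laws. After that we check that the limit satisfies Definition \ref{def:energy}.

\subsection{Convergence of the approximation}

\begin{proposition}\label{prp:semi}
For each $k\in\R$ there is a strongly continuous contraction semigroup $U^k$ on $L^2$, independent of $\rho$, such that $U^{\eps,k}_t\to U^k_t$ strongly for every $t$. Its resolvent $R$ at $1$ satisfies
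\begin{equation}\label{eq:R}
\|Rf-F\|\leqslant C_k\|f-(1-\cL)F\|_{-1},\qquad f\in L^2,\ F\in\cC .
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prp:res} and \eqref{eq:Lconv},
\[
\limsup_{\eps\to0}\|R^\eps f-F\|\leqslant C_k\|f-(1-\cL)F\|_{-1}.
\]
For given $f$, Theorem \ref{thm:dense} lets us choose $F\in\cC$ making the right side arbitrarily small. So $R^\eps f$ is Cauchy, and its limit $Rf$ satisfies \eqref{eq:R}. This inequality determines $Rf$ and does not involve $\rho$. For given $F\in\cC$, we can also choose $f\in L^2$ making the right side small, so $R$ has dense range.

We conclude with the Trotter--Kato theorem \cite[Theorem III.4.9]{EN}. It states that if the resolvents at $1$ of strongly continuous contraction semigroups converge strongly to an operator $R$ with dense range, then the semigroups converge strongly to a strongly continuous semigroup with resolvent $R$.
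\end{proof}

The next estimate does not use \eqref{eq:D}.

\begin{lemma}\label{lem:tight}
Let $\omega\sim\pi$ and $A^\eps=B-X^\eps$. With a universal constant $C$, for all $s<t$,
\[
\|A^\eps_t-A^\eps_s\|_{L^4(\bbP)}^2\leqslant C(t-s)\int\frac{r_\eps(p)^2}{(t-s)^{-1}+p^2}\,\mu(\dd p).
\]
Any family of stationary mollified polymers with $[r_\eps]$ bounded is tight.
\end{lemma}

\begin{proof}
By stationarity we may take $s=0$. Apply \eqref{eq:trick1} with $k=0$ and $T=t$ to the Gaussian variable $G$ with kernel $r_\eps(p)/(t^{-1/2}-\iota p)$. For $t-s\leqslant1$ the integral is at most $[r_\eps]^2$, so tightness follows from Kolmogorov's criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $0=t_0<\dots<t_m$ and $\Psi(X)=\exp\big(\iota\sum_jk_j(X_{t_j}-X_{t_{j-1}})\big)$. By the Markov property,
\begin{equation}\label{eq:fdd}
Q^\eps_\omega(\Psi)=\big(U^{\eps,k_1}_{t_1}U^{\eps,k_2}_{t_2-t_1}\cdots U^{\eps,k_m}_{t_m-t_{m-1}}1\big)(\omega).
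\end{equation}
By Proposition \ref{prp:semi}, this converges in $L^2$ to the same expression without $\eps$.

We now use the argument of \cite{GK}. The means of the random measures $Q^\eps_\omega$ are tight by Lemma \ref{lem:tight}. By Markov's inequality, their laws are then tight on the Polish space of probability measures on paths. Take two sequences $\eps_n,\eps_n'\to0$, possibly with different mollifiers, and let $(Q,Q')$ be a subsequential limit in law of $(Q^{\eps_n}_\omega,Q^{\eps_n'}_\omega)$. Almost surely $Q(\Psi)=Q'(\Psi)$ for all $\Psi$ with rational parameters, so $Q=Q'$. Hence $Q^\eps_\omega$ is Cauchy in probability for the Prokhorov metric, and its limit $Q_\omega$ is independent of $\rho$.

Convergence in $\pi$-probability implies convergence in $\pi_0$-probability. The annealed statement follows by bounded convergence.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{prp:exist}
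Let $(\omega,X)$ have law $\pi(\dd\omega)Q_\omega(\dd X)$. There is a process $B$ for which $(\omega,X,B)$ is a stationary energy solution.
\end{proposition}

\begin{proof}
Define $\eta$ by \eqref{eq:eta} with $W=V$. For fixed $\omega$ and $\phi\in\cS(\R)$, the path $\eta(\phi)$ depends continuously on the path $X$. Replacing $V$ by $\rho_\eps*V$ changes $\eta_t(\phi)$ by at most $t\int|p|\,|1-r_\eps|\,|\tilde\phi|\dd\mu$, which tends to zero. The quenched convergence in Theorem \ref{thm:main}(i) therefore gives
\begin{equation}\label{eq:joint}
(X^\eps,\eta^\eps(\phi_1),\dots,\eta^\eps(\phi_m))\longrightarrow(X,\eta(\phi_1),\dots,\eta(\phi_m))
\end{equation}
in law, as continuous processes. In particular $\eta_t\sim\pi$.

Put $A^{\eps,\delta}_t=\int_0^t\eta^\eps_s(\rho_\delta)\dd s$, so that $A^{\eps,\eps}=A^\eps$. By \eqref{eq:trick2},
\begin{equation}\label{eq:cauchy}
\E\Big[\sup_{t\leqslant T}|A^{\eps,\delta}_t-A^{\eps,\delta'}_t|^2\Big]\leqslant C_T\,[r_\delta-r_{\delta'}]^2 .
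\end{equation}
By \eqref{eq:joint} and Fatou's lemma, the same bound holds for the processes $\int_0^\cdot\eta_s(\rho_\delta)\dd s$. These therefore converge, as $\delta\to0$, to a continuous process $A$. We set $B=X+A$, so that \eqref{eq:weak} holds.

Taking $\delta'=\eps$ in \eqref{eq:cauchy}, and letting first $\eps$ and then $\delta$ tend to zero, shows that $A^\eps\to A$ jointly with \eqref{eq:joint}. Lemma \ref{lem:tight} and \eqref{eq:D} now give
\[
\E|A_t-A_s|^2\leqslant C(t-s)\int\frac{\mu(\dd p)}{(t-s)^{-1}+p^2}=o(t-s)\qquad\text{as }t-s\to0 .
\]
So $A$ has zero quadratic variation.

By construction, $B$ and its reversals are adapted to the respective filtrations. Let $s<t\leqslant T$. For the mollified polymer, $B_t-B_s$ is centred normal with variance $t-s$. It is independent of $\big((\eta^\eps_0(\phi_j))_j,(X^\eps_u)_{u\leqslant s}\big)$, and it is also independent of $\big((\eta^\eps_T(\phi_j))_j,(X^\eps_u-X^\eps_T)_{t\leqslant u\leqslant T}\big)$. These properties are preserved by the joint convergence in law. This proves the third condition of Definition \ref{def:energy}.
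\end{proof}

\section{Uniqueness of energy solutions}\label{sec:uniqueness}

In this section $(\omega,X,B)$ is any stationary energy solution, and $A=B-X$. We first extend \eqref{eq:ito} to it, and then identify its transition semigroup.

\begin{lemma}\label{lem:chain}
For $F\in\cC$, the process $\Phi_t(F)-I_t(\cL F)$ is an $(\cF_t)$-martingale.
\end{lemma}

\begin{proof}
The quadratic variation of $X$ is $t$. Taylor's formula and \eqref{eq:g} therefore give
\[
\Phi_t(F)-\Phi_0(F)=\int_0^t\Phi_s(\nabla F)\dd B_s+I_t\big(\tfrac12\nabla^2F+D_VF\big)-\lim\sum_i\Phi_{t_i}(\nabla F)\Delta_iA .
\]
The stochastic integral is a square integrable martingale. In view of \eqref{eq:DW}, it suffices to show that for $G\in\cC$,
\begin{equation}\label{eq:sums}
\sum_i\Phi_{t_i}(G)\Delta_iA\longrightarrow I_t\big((b+b^*)G\big)\qquad\text{in probability}.
\end{equation}

Let $A^{(\delta)}=\int_0^\cdot\eta_s(\rho_\delta)\dd s$. With $A^{(\delta)}$ in place of $A$, the sums converge to $I_t((b_\delta+b_\delta^*)G)$. By \eqref{eq:Lconv} and \eqref{eq:trick2}, this tends to the right side of \eqref{eq:sums} as $\delta\to0$. It remains to show that the sums for $A-A^{(\delta)}$ tend to zero in probability as $\delta\to0$, uniformly over the partitions.

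Let $\ell_\delta$ be the real Gaussian variable with kernel $(1-r_\delta(p))/(1-\iota p)$. Then $\|\ell_\delta\|=[1-r_\delta]\to0$. Apply \eqref{eq:fb} with $k=0$ to $\ell_\delta-\ell_{\delta'}\in\cC$, and let $\delta'\to0$. This gives
\[
A-A^{(\delta)}=N+M-M^+,
\]
where $N$, $M$ and $M^+$ are the integrals of $\ell_\delta(\eta_s)$ against $\dd s$, $\dd B_s$ and $\dd^+B_s$ respectively. Hence the sum for $A-A^{(\delta)}$ equals
\[
\sum_i\Phi_{t_i}(G)\Delta_iN+\sum_i\Phi_{t_i}(G)\Delta_iM-\sum_i\Phi_{t_{i+1}}(G)\Delta_iM^++\sum_i\Delta_i\Phi(G)\,\Delta_iM^+ .
\]
The first three terms have $L^2(\bbP)$-norm at most $C_t\|G\|_{L^4(\pi)}\|\ell_\delta\|_{L^4(\pi)}$. This follows from Minkowski's inequality for the first, and from It\^o's isometry in the forward and backward filtrations for the other two. The squared modulus of the last term is at most
\[
\sum_i|\Delta_i\Phi(G)|^2\;\sum_i|\Delta_iM^+|^2 .
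\]
The first factor is bounded in probability by \eqref{eq:g}, and the second has mean $t\|\ell_\delta\|^2$. This proves \eqref{eq:sums}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Existence is Proposition \ref{prp:exist}. For uniqueness, let $\mathbf L$ be the generator of $U^k$. Let $u=Rf$ be an element of its domain, so that $\mathbf Lu=u-f$. By Theorem \ref{thm:dense} there are $F^j\in\cC$ with $(1-\cL)F^j\to f$ in $\cH^{-1}$. By \eqref{eq:R}, $F^j\to u$ in $L^2$, and so $\cL F^j\to\mathbf Lu$ in $\cH^{-1}$. Lemma \ref{lem:chain} and \eqref{eq:trick2} now show that $\Phi_t(u)-I_t(\mathbf Lu)$ is a martingale.

Fix $s<T$ and a bounded $\cF_s$-measurable variable $Y$. The linear functionals $\lambda_t(g)=\E[Y\Phi_t(g)]$, $t\in[s,T]$, are uniformly bounded on $L^2$. For $u$ in the domain of $\mathbf L$ they satisfy
\[
\lambda_t(u)=\lambda_s(u)+\int_s^t\lambda_{t'}(\mathbf Lu)\dd t' .
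\]
By density, $t\mapsto\lambda_t(g)$ is continuous for every $g\in L^2$. It follows that $t\mapsto\lambda_t(U^k_{T-t}u)$ is differentiable with derivative zero. Hence
\[
\E\big[e^{\iota k(X_T-X_s)}u(\eta_T)\,\big|\,\cF_s\big]=U^k_{T-s}u(\eta_s),
\]
first for $u$ in the domain and then for all $u\in L^2$.

For $k=0$ this is the Markov property of $\eta$. Iterating the identity and comparing with \eqref{eq:fdd} shows that the conditional law of $X$ given $\omega$ is $Q_\omega$. Finally, $B$ is a function of $(\omega,X)$ by \eqref{eq:weak}, and by \eqref{eq:trick2} this function does not depend on the mollifier.
\end{proof}

\section{Escape of the polymer}\label{sec:escape}

We no longer assume \eqref{eq:D}. Consider a sequence of mollified polymers in equilibrium, along which both $\mu$ and $\eps$ may vary. The index of the sequence is suppressed, and limits and the symbol $o(1)$ refer to it. Put
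\[
\nu=r_\eps^2\,\mu,\qquad\Sigma(K)=\int\frac{\nu(\dd p)}{K^2+p^2}\quad(K\geqslant1),\qquad\Lambda=\Sigma(1).
\]

\begin{theorem}\label{thm:escape}
If $\Lambda\to\infty$, then $\E\int_0^\infty e^{-t}e^{-X_t^2/2}\dd t\to0$.
\end{theorem}

We will apply Proposition \ref{prp:res} to test functions whose kernels have the form $r_\eps^{\otimes n}F$. \emph{In this section we call $F$ itself the kernel.} Norms are then computed with $\nu$ in place of $\mu$. The operators $b_\eps$ and $b_\eps^*$ become $a(1)$ and $a(1)^*$, formed with $\nu$, and we write them as $b$ and $b^*$. Since $\nu$ has all moments, bounded kernels belong to $\cH^2$. For such test functions,
\begin{equation}\label{eq:test}
\|R^\eps f\|\leqslant C_k\big(\|G\|_1+\|f-(b^*\nabla+\nabla b)G\|_{-1}\big).
\end{equation}

The choice of $G$ depends on the shape of $\nu$. Define
\[
z_K(p)=\frac1{\sqrt{\Sigma(K)(K^2+p^2)}},\qquad\sigma_K=z_K^2\,\nu,\qquad s(K)=\int\frac{K^2}{K^2+p^2}\,\sigma_K(\dd p)\in(0,1].
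\]
Then $\sigma_K$ is a probability measure, and differentiation gives
\begin{equation}\label{eq:logder}
K\Sigma'(K)=-2s(K)\Sigma(K).
\end{equation}
The function $\Sigma$ decreases continuously to zero. Once $\Lambda>1$, there is thus a unique $K^*>1$ with $\Sigma(K^*)=\Lambda^{1/2}$. Put
\[
s^*=\max_{1\leqslant K\leqslant K^*}s(K).
\]
Every subsequence has a further subsequence along which either $s^*$ stays away from $1$, or $s^*\to1$. We treat these cases in turn.

\subsection{Many contributing scales}

\begin{lemma}\label{lem:many}
Suppose that $\Lambda\to\infty$ and that $s^*\leqslant1-\alpha$ for a fixed $\alpha>0$. Then $\|R^\eps1\|\to0$ for every $k\neq0$.
\end{lemma}

\begin{proof}
Fix an integer $N\geqslant1$, and define $K_1<\dots<K_N=K^*$ by $\Sigma(K_j)=\Lambda^{1-j/(2N)}$. We first show that
\begin{equation}\label{eq:orth}
\int z_{K_i}z_{K_j}\dd\nu\to0\qquad(i<j).
\end{equation}
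Choose $M$ with $\Sigma(M)^2=\Sigma(K_i)\Sigma(K_j)$. By Cauchy--Schwarz, the integral is at most
\[
\sigma_{K_i}(|p|>M)^{1/2}+\sigma_{K_j}(|p|\leqslant M)^{1/2}.
\]
By \eqref{eq:logder} and $(1+\alpha)s^*\leqslant1$, the function $K^2\Sigma(K)^{1+\alpha}$ is non-decreasing on $[1,K^*]$. Therefore
\[
\sigma_{K_i}(|p|>M)\leqslant\frac{2\Sigma(M)}{\Sigma(K_i)},\qquad
\sigma_{K_j}(|p|\leqslant M)\leqslant\frac{2M^2\Sigma(M)}{K_j^2\Sigma(K_j)}\leqslant2\Big(\frac{\Sigma(K_j)}{\Sigma(M)}\Big)^\alpha .
\]
Both bounds tend to zero, which proves \eqref{eq:orth}.

Let $G^K$ be the element of the first chaos with kernel $z_K^2$. Then $bG^K=1$, so that $\nabla bG^K=\iota k$. Also $\|G^K\|_1^2\leqslant1/\Sigma(K)$. The kernel of $b^*\nabla G^K$ is
\[
\tfrac\iota2\big((p+k)z_K(p)^2+(q+k)z_K(q)^2\big).
\]
We have
\[
|p\,z_K(p)^2+q\,z_K(q)^2|=\frac{|p+q|\,|K^2+pq|}{\Sigma(K)(K^2+p^2)(K^2+q^2)}\leqslant|p+q|\,z_K(p)z_K(q).
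\]
Since $K\geqslant1$, we also have $z_K(p)\leqslant(1+|p+q|)z_K(q)$. So the kernel of $b^*\nabla G^K$ is bounded in modulus by $C_k(1+(p+q)^2)^{1/2}z_K(p)z_K(q)$.

Now let $G=N^{-1}\sum_jG^{K_j}$. Then $\nabla bG=\iota k$ and $\|G\|_1\to0$. By \eqref{eq:orth},
\[
\|b^*\nabla G\|_{-1}^2\leqslant\frac{C_k}{N^2}\sum_{i,j}\Big(\int z_{K_i}z_{K_j}\dd\nu\Big)^2=\frac{C_k}N+o(1).
\]
Taking $f=\iota k$ in \eqref{eq:test} gives $|k|\limsup\|R^\eps1\|\leqslant C_kN^{-1/2}$, and $N$ is arbitrary.
\end{proof}

\subsection{One dominant scale}

To motivate the next construction, drop the noise from \eqref{eq:sde} and take $V$ smooth. Since $V'(0)=0$, we get $\frac{\dd}{\dd t}\eta_t(0)=-\eta_t'(0)\eta_t(0)$, so the sign of the velocity is conserved. Our test function is a regularisation of that sign.

\begin{lemma}\label{lem:one}
Suppose that $K\geqslant1$ varies along the sequence in such a way that $\Sigma(K)\to\infty$ and $s(K)\to1$. Let $Z$ be the standard normal variable with kernel $z_K$. Then $\big\|R^\eps|Z|\big\|\to0$ for every $k\neq0$.
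\end{lemma}

\begin{proof}
Write $\chi=\chi_K$, $\sigma=\sigma_K$, $m=K^2\Sigma(K)$ and $w(p)=K(K^2+p^2)^{-1/2}$. Then $z_K=m^{-1/2}w$ and $\chi\leqslant5w^2\leqslant5w$. The assumption $s(K)\to1$ means that $p/K\to0$ in $\sigma$-probability. We will repeatedly use the following consequence of bounded convergence.
\begin{itemize}
\item[$(*)$] Suppose that $\kappa(p_1,\dots,p_n)$ is uniformly bounded and tends to a constant $\kappa_0$ in $\sigma^{\otimes n}$-probability. Then the function with kernel $m^{-n/2}w^{\otimes n}\kappa$ equals $\kappa_0H_n(Z)+o(1)$ in $L^2$.
\end{itemize}
Fix $n\geqslant1$, and let $G_n$ have kernel
\[
m^{-(n+1)/2}\chi(P)\prod_{i=1}^n\chi(p_i).
\]
Since $|P|\leqslant2K$ on its support, $\|G_n\|_1\leqslant C_nKm^{-1/2}=C_n\Sigma(K)^{-1/2}\to0$. We compute the remaining terms in \eqref{eq:test} one at a time.

\smallskip
\emph{The term $bG_n$.} Its kernel is
\[
n\,m^{-(n-1)/2}\prod_{i=1}^{n-1}\chi(p_i)\int\frac{\chi(q)\chi(P+q)}{w(q)^2}\,\sigma(\dd q).
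\]
The integral is at most $5$, and it tends to $1$ uniformly over $|P|\leqslant K/2$. By $(*)$,
\begin{equation}\label{eq:t1}
bG_n=nH_{n-1}(Z)+o(1)\quad\text{in }L^2 .
\end{equation}

\emph{The term $b^*G_n$.} Its kernel is
\[
\frac{m^{-(n+1)/2}}{n+1}\sum_{j=1}^{n+1}\chi(P-p_j)\prod_{l\neq j}\chi(p_l).
\]
Split the $j$th summand according to whether $|p_j|\leqslant4K$ or $|p_j|>4K$. By $(*)$, the first parts add up to $H_{n+1}(Z)+o(1)$ in $L^2$. The second part vanishes unless $|P|\geqslant|p_j|/2$, and in that case
\[
(1+P^2)^{-1/2}\leqslant2K/|p_j|\leqslant Cw(p_j).
\]
After multiplication by $(1+P^2)^{-1/2}$, the second parts are thus covered by $(*)$ with $\kappa_0=0$. Hence
\begin{equation}\label{eq:t2}
b^*G_n=H_{n+1}(Z)+o(1)\quad\text{in }\cH^{-1}.
\end{equation}

\emph{The term $b^*\nabla_0G_n$.} The function $\psi(p)=p\chi(p)$ is odd, $2$-Lipschitz and bounded by $K$. Put
\[
d_j=\frac{\psi(P-p_j)+\psi(p_j)}P\quad\text{if }P\neq0,\qquad d_j=\chi(p_j)\quad\text{if }P=0 .
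\]
Since $\sum_j\psi(p_j)\prod_{l\neq j}\chi(p_l)=P\prod_l\chi(p_l)$, we have
\[
\sum_{j=1}^{n+1}\psi(P-p_j)\prod_{l\neq j}\chi(p_l)=P\Big(\sum_{j=1}^{n+1}d_j\prod_{l\neq j}\chi(p_l)-\prod_{l=1}^{n+1}\chi(p_l)\Big).
\]
So $b^*\nabla_0G_n=\nabla_0J_n$, where the kernel of $J_n$ is $m^{-(n+1)/2}/(n+1)$ times the last bracket.

We always have $|d_j|\leqslant2$. If $|p_j|>4K$, then $d_j$ vanishes unless $|P|\geqslant|p_j|/2$, so $|d_j|\leqslant2K/|p_j|$. Thus $|d_j|\leqslant Cw(p_j)$ in all cases. When all $|p_l|\leqslant K/n$, the bracket equals $n$. By $(*)$,
\begin{equation}\label{eq:t3}
J_n=\frac n{n+1}H_{n+1}(Z)+o(1)\quad\text{in }L^2 .
\end{equation}

\emph{Conclusion.} We have $(b^*\nabla+\nabla b)G_n=\nabla_0(J_n+bG_n)+\iota k(b^*G_n+bG_n)$. By \eqref{eq:t1}--\eqref{eq:t3} and the Hermite recursion, this equals
\[
\nabla_0\Big(ZH_n(Z)-\frac{H_{n+1}(Z)}{n+1}\Big)+\iota k\,ZH_n(Z)+o(1)\quad\text{in }\cH^{-1}.
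\]
Fix $\delta>0$. Polynomials are dense in $L^2((1+x^2)e^{-x^2/2}\dd x)$. So there is an odd polynomial $g=\sum_{n\geqslant1}c_nH_n$, depending only on $\delta$, with
\[
\E\big[(1+Z^2)(g(Z)-\operatorname{sgn}Z)^2\big]\leqslant\delta^2 .
\]
Let $\Gamma$ be a primitive of $g$, and put $G=\sum_nc_nG_n$. Then $\|G\|_1\to0$, and
\[
(b^*\nabla+\nabla b)G=\nabla_0\big(Zg(Z)-\Gamma(Z)\big)+\iota k\,Zg(Z)+o(1)\quad\text{in }\cH^{-1}.
\]
By the choice of $g$, we have $\|Zg(Z)-|Z|\,\|\leqslant\delta$. By the Gaussian Poincar\'e inequality, $|Z|-\Gamma(Z)$ has variance at most $\delta^2$. So $Zg(Z)-\Gamma(Z)$ is within $2\delta$ of a constant in $L^2$, and its image under $\nabla_0$ has $\cH^{-1}$-norm at most $2\delta$. Taking $f=\iota k|Z|$ in \eqref{eq:test} gives
\[
|k|\limsup\big\|R^\eps|Z|\big\|\leqslant C_k(2+|k|)\delta,
\]
and $\delta$ is arbitrary.
\end{proof}

\subsection{Proof of the divergence results}

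\begin{proof}[Proof of Theorem \ref{thm:escape}]
It suffices to consider a subsequence along which either $s^*$ stays away from $1$, or $s^*\to1$. In the first case, Lemma \ref{lem:many} applies, and we put $f=1$. In the second case, Lemma \ref{lem:one} applies with $K$ a maximiser of $s$ on $[1,K^*]$, and we put $f=|Z|$.

In both cases $f\geqslant0$ does not depend on $k$, satisfies $\|f\|=1$, and has $\pi(f\leqslant\delta)\leqslant\delta$ for all $\delta\in(0,1)$. For every $k\neq0$,
\[
\E\int_0^\infty e^{-t}e^{\iota kX_t}f(\eta_t)\dd t=\langle R^\eps f,1\rangle\longrightarrow0 .
\]
These quantities are bounded by $1$. Integrating over $k$ against the standard normal density gives
\[
\E\int_0^\infty e^{-t}e^{-X_t^2/2}f(\eta_t)\dd t\longrightarrow0 .
\]
Since $1\leqslant\ic\{f\leqslant\delta\}+f/\delta$ and $\eta_t\sim\pi$, it follows that $\limsup\E\int_0^\infty e^{-t}e^{-X_t^2/2}\dd t\leqslant\delta$ for every $\delta\in(0,1)$.
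\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
If \eqref{eq:D} fails, then $\Lambda=[r_\eps]^2\to\infty$ as $\eps\to0$, by Fatou's lemma. Theorem \ref{thm:escape} gives the claimed convergence for $\pi_0=\pi$. All the $X^\eps$ are functions of $(\omega,B)$, and convergence in probability is preserved by an absolutely continuous change of measure. This gives the general case. Tightness along a sequence would provide $M$ with $\bbP(\sup_{t\leqslant1}|X^{\eps_n}_t|\leqslant M)\geqslant\frac12$ for all $n$, which is now impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coupling}]
Absorb $\beta_n^2$ into $\mu$. The quantity in the statement then becomes $\Lambda=[r_{\eps_n}]^2$. If it is bounded, the laws are tight by Lemma \ref{lem:tight}. Otherwise it tends to infinity along a subsequence, and by Theorem \ref{thm:escape} that subsequence is not tight.
\end{proof}

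\appendix
\section{Appendix: proof of Lemma \ref{lem:inv}}\label{app}

Fix $\eps$, and write $r=r_\eps$ and $W=\rho_\eps*V$. For the first claim, it suffices to show that $\eta_T\sim\pi$ for every \emph{fixed} continuous path $B$.

\smallskip
\emph{Finitely many atoms.} Let $V(x)=\sum_jc_j^2\cos(p_jx)$ be a finite sum. Then
\[
\omega(x)=\sum_jc_j\big(u_j\cos(p_jx)+v_j\sin(p_jx)\big)
\]
with independent standard normal coordinates $(u,v)$. Translations act on these coordinates by rotations. By \eqref{eq:eta} and \eqref{eq:moll}, the field $\zeta_t=\eta_t(\cdot-B_t)$ solves
\[
\dot\zeta_t=-\eta_t(\rho_\eps)\,\zeta_t'+W'(\cdot-B_t).
\]
The right side is the conjugate, by translation through $B_t$, of the vector field $Y(\eta)=-\eta(\rho_\eps)\eta'+W'$. With $\ell=\sum_jc_jr(p_j)u_j$, the components of $Y$ are
\[
Y_{u_j}=-\ell\,p_jv_j,\qquad Y_{v_j}=\ell\,p_ju_j-c_jr(p_j)p_j .
\]
Both $\operatorname{div}Y$ and $(u,v)\cdot Y$ equal $-\sum_jc_jr(p_j)p_jv_j$. Since $(u,v)\cdot Y$ grows linearly, the flow is global in both directions of time. Since the two expressions agree, the flow preserves the standard Gaussian measure, by Liouville's theorem. Hence $\zeta_T\sim\pi$, and $\eta_T\sim\pi$ by translation invariance.

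\smallskip
\emph{General $\mu$.} For real $\phi\in\cS(\R)$, put
\[
\omega^\phi(x)=\omega(\phi(\cdot-x)),\qquad h^\phi(x)=\int\iota p\,r(p)\tilde\phi(p)e^{\iota px}\mu(\dd p).
\]
Then $\eta_T(\phi)=\omega^\phi(X_T)+\int_0^Th^\phi(X_T-X_s)\dd s$. By Gronwall's inequality, this is a continuous function of the data $(\omega^\eps,\omega^\phi,(V^\eps)',h^\phi)\in C^1_{\mathrm{loc}}(\R;\R^4)$, at every point where the solution exists on $[0,T]$.

Obtain $\mu_n$ from $\mu$ by restricting to $[-n,n]$ and rounding frequencies towards zero to multiples of $1/n$. Then $\int g\,\dd\mu_n\to\int g\,\dd\mu$ for every continuous, rapidly decreasing $g$. So the two deterministic data for $\mu_n$ converge in $C^1_{\mathrm{loc}}$. The two Gaussian data converge jointly in law in $C^1_{\mathrm{loc}}$, because their covariances converge and the variance of each derivative stays bounded. By the atomic case, $\eta_T(\phi)$ is centred normal with variance $\int|\tilde\phi|^2\dd\mu$. As $\phi$ is arbitrary, $\eta_T\sim\pi$.

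\smallskip
\emph{Time reversal.} Put $\bar X_t=X_{T-t}-X_T$. By \eqref{eq:eta},
\[
-\eta_T(\cdot+\bar X_t)+\int_0^tW'(\cdot+\bar X_t-\bar X_s)\dd s=-\eta_{T-t}.
\]
So the environment process of $\bar X$, started from $-\eta_T$, is $\bar\eta_t=-\eta_{T-t}$. By \eqref{eq:moll},
\[
\bar X_t=B_{T-t}-B_T+\int_{T-t}^T\eta_s(\rho_\eps)\dd s=B_{T-t}-B_T-\int_0^t\bar\eta_s(\rho_\eps)\dd s,
\]
which is the second claim.\qed

\end{document}
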